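\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Empirical Content of Multinomial Choice Models\thanks{Keywords:
multinomial choice, general heterogeneity, income effects, rationalizability,
Slutsky inequalities, network flows. JEL Codes: C14, C25, D11.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which demand functions for discrete alternatives can come from a population of
utility maximizers, if nothing is assumed about tastes except that more money
is better? Bhattacharya (2021) answered this question for two alternatives. We
answer it for any number. Smooth choice probabilities on a rectangle of prices
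and incomes are rationalizable if and only if their mixed derivatives with
respect to rival alternatives have prescribed signs. No symmetry, invariance
or boundary condition is needed. A finite-difference version holds without any
regularity on every domain closed under coordinatewise maxima of residual
incomes. For arbitrary finite data, the result yields a test and sharp demand
and welfare bounds, through linear programs whose size is polynomial in the
number of budget sets. Some restriction on the domain is unavoidable for
conditions of our closed form: with three alternatives, rationalizability on
general domains can encode any system of linear inequalities in bounded
variables.
\end{abstract}

\section{Introduction}

Choices of a travel mode, an insurance plan or a brand usually involve more
than two options. Predictions of how such choices respond to a tax or subsidy,
and of the resulting welfare changes, rest on the hypothesis that consumers
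maximize utility. This paper determines what that hypothesis says about choice
probabilities when both unobserved heterogeneity and income effects are
unrestricted.

For two alternatives the answer is due to Bhattacharya (2021, Theorem 1).
Subject to continuity and limit conditions, demand is rationalizable exactly
when each alternative loses customers as the income left over from choosing
the other one rises. Our first goal is to obtain the corresponding theorem for
any number of alternatives. The restrictions turn out to be sign conditions on
the mixed differences of each choice probability with respect to its rivals.
They are necessary and sufficient without continuity or limit conditions, on a
class of domains that includes all rectangles of prices and incomes (Theorem
1). For smooth demand they can be checked point by point (Theorem 2). When
they hold strictly, demand on any compact set can be generated by continuous,
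strictly increasing utilities, with one dimension of heterogeneity per inside
good (Theorem 3).

Our second goal is to deal with data on an arbitrary finite collection of
budget sets. We give linear programs for testing rationality and for computing
sharp bounds on demand and average welfare. One would prefer closed-form
conditions here too, and in the binary case they exist. We show that this
breaks down completely with three alternatives: the restrictions on general
domains are as complicated as arbitrary linear programs (Theorem 4).

Earlier closed-form results for multinomial choice restrict preferences. Daly
and Zachary 1978 and McFadden 1981 characterize the additive model without
income effects, by alternating signs of mixed derivatives together with
Slutsky symmetry; Koning and Ridder 2003 study versions on restricted ranges.
The closest result to ours is Bhattacharya 2025, which characterizes the
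additive model with income effects. That paper also gives sufficient
conditions for a nonadditive representation (Lemma 1 of the preprint version).
These replace symmetry by ``Slutsky invariance'', the requirement that the
ratio of the two cross effects between a pair of alternatives be independent
of all other alternatives, and they include limit conditions. We show that
under general heterogeneity the signs alone are the whole content of
rationality.

A second literature treats abstract finite menus. McFadden and Richter 1990
and Kitamura and Stoye 2018 work with mixtures of rational types. When all
menus are observed, Falmagne 1978 showed that the inequalities of Block and
Marschak 1960 are sufficient, and Fiorini 2004 gave a proof by network flows.
There are extensions to families of menus closed under supersets (McFadden
2005), to unobservable alternatives (Kono, Saito and Sandroni 2023), and to
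monotone preferences with all menus observed (Kashaev and Aguiar 2022; see
Turansick 2025). Turansick 2025 and Chang, Saito and Zhu 2026 use these
representations for computation, on networks that are exponentially large in
the number of bundles or budgets. Our proof of Theorem 1 uses Fiorini's idea,
and on a finite product grid the theorem is close to Falmagne's. The new step
is to build the network on the domain itself. This works whenever the domain
is closed under coordinatewise maxima, and it is what allows prices to have
limited range and keeps the linear programs small.

\section{The Result}

Each member of a population picks one of the alternatives $0,1,\dots,J$, where
$J\geq 1$. Alternative $j$ costs $p_j$, with $p_0=0$, so a consumer with
income $y$ who picks it keeps $a_j=y-p_j$ units of the numeraire. We identify
a budget set with the vector $a=(a_0,\dots,a_J)$. Demand is specified on a
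nonempty set $\Omega\subseteq\R^{J+1}$ of budgets. The structural probability
of choosing $j$ is $q_j(a)\geq 0$, and $\sum_j q_j(a)=1$. Observed covariates
are held fixed throughout.

Put $D_k=-\partial/\partial a_k$ and $D_S=\prod_{k\in S}D_k$. In terms of
prices and income,
\begin{equation*}
D_k=\frac{\partial}{\partial p_k}\quad (k\geq 1),\qquad
D_0=-\frac{\partial}{\partial y}-\sum_{k=1}^J\frac{\partial}{\partial p_k}.
\end{equation*}
For smooth demand, the restrictions we are going to derive read
\begin{equation}
D_Sq_j\geq 0\quad\text{for every $j$ and every nonempty }
S\subseteq\{0,\dots,J\}\setminus\{j\}.  \label{slutsky}
\end{equation}
When $J=1$ these are Bhattacharya's two inequalities,
$\partial q_1/\partial p_1\leq 0$ and
$\partial q_1/\partial p_1+\partial q_1/\partial y\leq 0$.

The general statement needs some definitions. A \emph{bundle} $(j,s)$ consists
of alternative $j$ and $s\in\R$ units of numeraire. A \emph{preference} is a
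strict linear order $\succ$ on bundles such that $(j,s)\succ(j,t)$ whenever
$s>t$. The preferences that choose $j$ at $a$ form the set
\begin{equation*}
E_j(a)=\{\succ\;:\;(j,a_j)\succ(k,a_k)\text{ for all }k\neq j\}.
\end{equation*}
We call $q$ \emph{rationalizable} if there is a probability distribution $G$
on preferences, with the $\sigma$-field generated by pairwise comparisons,
such that $q_j(a)=G(E_j(a))$ for all $j$ and all $a\in\Omega$.

Vectors are compared coordinatewise, and $e_k$ is the $k$th unit vector. The
\emph{join} $a\vee b$ is the coordinatewise maximum of $a$ and $b$. It is the
budget of a consumer who may obtain each alternative on the better of two
terms. The domain $\Omega$ is \emph{join-closed} if $a\vee b\in\Omega$ for all
$a,b\in\Omega$.

\begin{theorem}
Let $\Omega$ be join-closed. The following statements are equivalent.

(I) The choice probabilities satisfy condition (A): for every $j$, every
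$m\geq1$, and all $a,b^1,\dots,b^m\in\Omega$ with $b^i\geq a$ and $b^i_j=a_j$
for each $i$,
\begin{equation}
\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}\,
q_j\Big(a\vee\bigvee_{i\in I}b^i\Big)\geq 0.  \label{A}
\end{equation}

(II) $q$ is rationalizable.

\noindent If $\Omega$ is also open, the following statements are equivalent.

(I$'$) Condition (A) holds, and (B) each $q_j$ is continuous in $a_j$ when the
other coordinates are fixed.

(II$'$) There are a random element $\eta$ and real-valued, jointly measurable
utilities $W_j(s,\eta)$ with
\begin{equation}
q_j(a)=\Pr\left[W_j(a_j,\eta)>W_k(a_k,\eta)\text{ for all }k\neq j\right]
\label{rum}
\end{equation}
on $\Omega$, where (A$'$) each $W_j(\cdot,\eta)$ is strictly increasing, and
(B$'$) for each $a\in\Omega$, with probability one there is a $j$ such that
$W_j(a_j-,\eta)>W_k(a_k+,\eta)$ for all $k\neq j$.
\end{theorem}

\begin{proof}
See the Appendix.
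\end{proof}

The substance of the theorem is that (I) implies (II). On a finite domain we
invert the $q_j$ to obtain nonnegative weights on the arcs of a network whose
nodes are the budgets. The identity $\sum_jq_j=1$ says precisely that these
weights form a unit flow. A unit flow is a mixture of paths, and each path
defines a preference. Compactness then takes care of infinite domains.\medskip

\textbf{Interpretation of conditions}: Each $b^i$ improves some rivals of $j$
and leaves $j$ unchanged. The left side of (\ref{A}) is the share of consumers
who choose $j$ at $a$ but abandon it under every one of these $m$
improvements. Condition (A) says that this share cannot be negative. It is a
form of complete monotonicity in the sense of Choquet 1954. In (B$'$), the
signs $-$ and $+$ denote one-sided limits. For continuous utilities, (B$'$) is
the usual assumption that ties have probability zero.\medskip

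\textbf{Example 1} (Rectangles of prices and incomes): Let $y$ and each $p_j$
range over intervals, which may be bounded, unbounded or single points. Since
$\max\{a_0,b_0\}-\max\{a_j,b_j\}$ lies between $a_0-a_j$ and $b_0-b_j$, the
resulting domain is join-closed. It remains so if we require affordability,
$p_j\leq y$, or require prices and income to be multiples of a common
unit.\medskip

\textbf{Example 2} (Product sets): Every set $A_0\times\dots\times A_J$ with
$A_j\subseteq\R$ is join-closed. This covers an experiment in which income is
fixed and each price is varied independently over an arbitrary list.

\begin{remark}\label{binary}
When $J=1$, no assumption on $\Omega$ is needed: $q$ is rationalizable if and
only if $q_1(a)\leq q_1(b)$ whenever $a_0\geq b_0$ and $a_1\leq b_1$.
Necessity is clear. For sufficiency, extend $q_1$ to the plane by
Bhattacharya's lower bound
$b\mapsto\sup\{q_1(a):a\in\Omega,\ a_0\geq b_0,\ a_1\leq b_1\}$, with
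$\sup\emptyset=0$. In the plane the $b^i$ in (\ref{A}) are totally ordered, so
(A) reduces to monotonicity and Theorem 1 applies. Under his continuity and
limit conditions, utilities of his form are obtained from the random
preference as $W_0(s)=s$ and $W_1(s)=\sup\{t:(1,s)\succ(0,t)\}$.
\end{remark}

\section{Further Discussion}

\textbf{A. Slutsky Form}: Condition (A) compares budgets that may be far
apart. On convex domains, such as the rectangles of Example 1, it follows from
its infinitesimal version.

\begin{theorem}
Let $\Omega$ be convex and join-closed, with nonempty interior. Let $q$ be
continuous on $\Omega$ and $J$ times continuously differentiable in the
interior. Then $q$ is rationalizable if and only if (\ref{slutsky}) holds in
the interior of $\Omega$.
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

There are $(J+1)(2^J-1)$ inequalities in (\ref{slutsky}), all linear in $q$,
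and none follows from the others. To see this, consider on a small cube around
the origin
\begin{equation*}
q_j(a)=\frac{1}{J+1}+\sum_{S\neq\emptyset}c_{j,S}\prod_{k\in S}(-a_k),
\qquad\text{so that } D_Sq_j(0)=c_{j,S}.
\end{equation*}
The coefficients with $j\notin S$ can be prescribed freely, because those with
$j\in S$ can be used to make $\sum_jc_{j,S}=0$. Set one of the free
coefficients to $-1$ and the rest to $1$. Exactly one inequality then fails.
In particular, for $J\geq2$ it is not enough that the alternatives be
substitutes.\medskip

\textbf{B. Observational Equivalence}: A binary model can be rationalized with
scalar heterogeneity and a nonrandom utility for the outside option. The next
theorem is the multinomial counterpart. Say that $q$ has a \emph{regular
representation} on a set of budgets if (\ref{rum}) holds there, where
$\eta\in\R^J$ has a density, $W_0(s,\eta)=s$, and every $W_j(\cdot,\eta)$ is
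continuous and strictly increasing. Write
\begin{equation*}
f_j=D_{\{0,\dots,J\}\setminus\{j\}}\,q_j .
\end{equation*}

\begin{theorem}
Let $\Omega$ be open, convex and join-closed, and let $q$ be $J+1$ times
continuously differentiable.

(i) Suppose that $\Omega$ is a product of intervals, and that at each point
$f_0,\dots,f_J$ are either all positive or all zero. Suppose also that (C)
$q_j(a)\to1$ when $a_j$ rises to its upper endpoint, and when all the other
coordinates fall to their lower endpoints. Then $q$ has a regular
representation on $\Omega$.

(ii) Suppose only that all the inequalities (\ref{slutsky}) are strict. Then
$q$ has a regular representation on every compact subset of $\Omega$.
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

As in Bhattacharya 2025, the proof differentiates the identity $\sum_jq_j=1$.
Here this shows that the vector field $f=(f_0,\dots,f_J)$ has zero divergence,
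and its orbits serve as consumer types. Slutsky invariance, with positive
ratios, forces $f_j$ to be $f_k$ times a positive function of $(a_j,a_k)$.
Part (i) retains only the consequence that $f_j$ and $f_k$ vanish together,
and part (ii) also dispenses with the limit conditions.

The dimension $J$ cannot be lowered by a smooth reparametrization. In case
(i), the vector $(W_k^{-1}(a_0,\eta))_{k\geq1}$ has survival function
$q_0(a_0,\cdot)$, and hence a density on $\R^J$. It therefore cannot be a
locally Lipschitz function of fewer than $J$ real parameters.

\begin{remark}
Continuous utilities do require something beyond (\ref{slutsky}). Let $J=2$,
let $\Lambda$ be the logistic distribution function, and take
$q_0=\Lambda(a_0)$ and $q_1=(1-\Lambda(a_0))\Lambda(a_1-a_2)$ on $\R^3$. Then
(\ref{slutsky}) holds. Suppose (\ref{rum}) holds with continuous
non-decreasing utilities. Since $q_0$ does not depend on $(a_1,a_2)$, almost
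every consumer's choice of $0$, at budgets with rational coordinates, is
governed by a finite threshold $\tau$ for $a_0$. By continuity,
$\max\{W_1(a_1),W_2(a_2)\}=W_0(\tau)$ at all such budgets. A consumer who
chooses $1$ at $a$ and $2$ at $a'$ then has a tie at $(a_0,a_1,a_2')$. For
suitable $a$ and $a'$ such consumers have positive probability, contradicting
(\ref{rum}). Thus Theorems 1 and 2 are exact characterizations, whereas
Theorem 3 gives only sufficient conditions for its narrower class of
utilities.
\end{remark}

\textbf{C. Parametric Models}: Consider the multinomial logit with
alternative-specific price and income coefficients,
\begin{equation*}
q_j=\frac{e^{v_j}}{\sum_ke^{v_k}},\qquad v_0=0,\qquad
v_j=\alpha_j+\gamma_jp_j+\delta_jy\quad(j\geq1).
\end{equation*}
Put $\theta_j=-(\gamma_j+\delta_j)$ and
$\bar\theta=\sum_{k\geq1}\theta_kq_k$. For
$S\subseteq\{1,\dots,J\}\setminus\{j\}$, differentiation gives
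\begin{equation*}
D_Sq_j=|S|!\,q_j\prod_{k\in S}(-\gamma_kq_k),\qquad
D_0D_Sq_j=D_Sq_j\sum_{k\in S\cup\{j\}}(\theta_k-\bar\theta),
\end{equation*}
where $j\geq1$ in the second formula. By Theorem 2, the model is
rationalizable on a nondegenerate rectangle of prices and incomes if and only
if, throughout the rectangle,
\begin{equation}
\gamma_j\leq0\quad\text{and}\quad
\gamma_j+\delta_j\leq\sum_{k=1}^Jq_k\,(\gamma_k+\delta_k),
\qquad j=1,\dots,J.  \label{logit}
\end{equation}
For $J=1$ this is Bhattacharya's condition $\gamma_1\leq0$,
$\gamma_1+\delta_1\leq0$. For $J\geq2$ it permits unequal positive $\theta_j$,
provided that the outside option has a large enough share. Such models lie
beyond the earlier results. Indeed, when all $\gamma_j<0$, the ratio
\begin{equation*}
\frac{D_0q_1}{D_1q_0}
=\frac{\theta_1+\sum_{k\geq1}(\theta_1-\theta_k)e^{v_k}}{-\gamma_1}
\end{equation*}
depends on $p_2$ whenever $\theta_1\neq\theta_2$, so Slutsky invariance fails.

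\section{Empirical Implications}

Suppose now that $q$ is known on a set $\mathcal D$ of $n$ budgets, which need
not be join-closed. Let $\Gamma$ be a finite join-closed set containing
$\mathcal D$. For unknowns $x_j(b)$, indexed by alternatives $j$ and budgets
$b\in\Gamma$, define
\begin{equation}
q^x_j(a)=\sum_{b\in\Gamma:\ b\geq a,\ b_j=a_j}x_j(b),\qquad a\in\Gamma,
\label{qx}
\end{equation}
and consider the linear system
\begin{equation}
x\geq0,\qquad \sum_jq^x_j=1\ \text{ on }\Gamma,\qquad
q^x=q\ \text{ on }\mathcal D.  \label{LP}
\end{equation}
One may always take $\Gamma$ to be the smallest product set containing
$\mathcal D$, which has at most $n^{J+1}$ points. For a point in the convex
hull of a finite product set, $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$
denote rounding each coordinate down and up to that set.\medskip

\textbf{Counterfactual Demand Bounds}: To predict demand at a new budget $b$,
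include it in $\Gamma$.

\begin{proposition}
(i) The data are rationalizable if and only if (\ref{LP}) has a solution. The
functions $q^x$ obtained from its solutions are exactly the choice
probabilities on $\Gamma$ of the populations that rationalize the data. In
particular, the minimum and maximum of $q^x_j(b)$ subject to (\ref{LP}) are
sharp bounds on $q_j(b)$.

(ii) If $\mathcal D$ is a product set, the data are rationalizable, and $b$
lies in the convex hull of $\mathcal D$, then the sharp bounds are
\begin{equation*}
q_j(\lfloor b_j\rfloor,\lceil b_{-j}\rceil)\leq q_j(b)\leq
q_j(\lceil b_j\rceil,\lfloor b_{-j}\rfloor).
\end{equation*}
\end{proposition}

\begin{proof}
Step 1 in the proof of Theorem 1 shows that choice probabilities on $\Gamma$
satisfy (A) if and only if they have the form (\ref{qx}) with $x\geq0$. So (i)
follows from Theorem 1.

The bounds in (ii) are valid because preferences are increasing in the
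numeraire. Let $\pi$ round each coordinate in a fixed direction, which may
differ across coordinates. Then $\pi$ preserves order, joins and equality of
coordinates, so $q\circ\pi$ satisfies (A) on the convex hull of $\mathcal D$.
By Theorem 1 it is rationalizable, and it agrees with the data. Two choices of
$\pi$ attain the two bounds, and mixtures attain the values in between.
\end{proof}

\textbf{Welfare Bounds}: Let the budget change from $a$ to $b$, and let
$\mathbf 1=(1,\dots,1)$. The compensating variation $CV$ is the infimum of the
transfers $t$ at which the consumer is no worse off with $b+t\mathbf 1$ than
with $a$. It lies between $t_0=\min_j(a_j-b_j)$ and $t_1=\max_j(a_j-b_j)$. A
consumer is worse off with $b+t\mathbf 1$ exactly when her choice $j$ from
$a\vee(b+t\mathbf 1)$ has $b_j+t<a_j$. Hence, as in Bhattacharya 2018, average
$CV$ equals
\begin{equation}
\mathcal C(q)=t_0+\int_{t_0}^{t_1}\ \sum_{j:\,b_j+t<a_j}
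q_j\big(a\vee(b+t\mathbf 1)\big)\,dt.  \label{CV}
\end{equation}
Although this involves a continuum of budgets, its sharp bounds are the values
of two finite linear programs.

\begin{proposition}
Suppose the data are rationalizable, and let $\Gamma$ be the smallest product
set containing $\mathcal D$, $a$ and $b+t_1\mathbf 1$. The sharp lower and
upper bounds on average $CV$ are
\begin{equation*}
\min_x\ \mathcal C\big(q^x(\lceil\cdot\rceil)\big)\qquad\text{and}\qquad
\max_x\ \mathcal C\big(q^x(\lfloor\cdot\rfloor)\big),
\end{equation*}
where $x$ ranges over the solutions of (\ref{LP}).
\end{proposition}

\begin{proof}
The budgets in (\ref{CV}) lie between $a$ and $b+t_1\mathbf 1$. In the $j$th
summand the $j$th coordinate is $a_j$, which rounding leaves unchanged. For
any population, rounding up therefore weakly lowers every summand, and
rounding down weakly raises it. Together with Proposition 1(i), this shows
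that the bounds are valid. As in the proof of Proposition 1(ii), the functions
$q^x(\lceil\cdot\rceil)$ and $q^x(\lfloor\cdot\rfloor)$ are rationalizable on
the convex hull of $\Gamma$ and agree with the data. So both bounds are
attained.
\end{proof}

\section{Connection with Revealed Stochastic Preference}

The McFadden--Richter system has one unknown for each rational pattern of
choices. With $n$ budgets there can be $(J+1)^n$ such patterns, as happens
when the budgets increase strictly in every coordinate. System (\ref{LP}) is
equivalent to it, and needs at most $(J+1)n^{J+1}$ unknowns. On a join-closed
domain the unknowns can be eliminated altogether, leaving (A).

On other domains (A) is not enough. Take $J=2$, and suppose that everyone
chooses $0$ at $(1,1,0)$, chooses $1$ at $(0,1,1)$, and chooses $2$ at
$(1,0,1)$. No two of these budgets are comparable, so (A) is vacuous, yet the
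choices reveal a cycle. One might hope that adding restrictions against
cycles, or some other short list of patterns, would give a multinomial version
of Remark \ref{binary} valid on every domain. The following theorem rules this
out. It is in the spirit of De Loera and Onn's (2006) universality theorem for
transportation problems.

\begin{theorem}
Let $J\geq2$, and let $Z$ be any $m\times d$ matrix of zeros and ones. There
are a set $\Omega$ of $O(m^2d)$ budgets, distinguished budgets
$a^1,\dots,a^m\in\Omega$, and choice probabilities on the remaining budgets,
with the following property. If $q$ is completed by assigning probabilities
\begin{equation*}
q_1(a^r)=\frac13+\frac{\beta_r}{3d},\qquad q_2(a^r)=1-q_1(a^r),
\qquad r=1,\dots,m,
\end{equation*}
then $q$ is rationalizable if and only if $\beta=Z\xi$ for some
$\xi\in[0,1]^d$.
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

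Any finite system of linear inequalities with integer coefficients, in
variables confined to $[0,1]$, can be put in this form. Slack variables turn
inequalities into equations. An equation $\xi+\xi'=1$ supplies negative
coefficients, and using it twice supplies copies of a variable, from which
integer coefficients are assembled. A formula for rationalizability on all
domains would thus be a formula for the feasibility of all such systems.

More concretely, \emph{every pattern of positive integer coefficients is
needed on some domain}. Given positive integers $c_1,\dots,c_k$, put
$L=\max_ic_i$ and
\begin{equation*}
\nu=(c_1,\dots,c_k,1,-1,\dots,-1)\in\R^{k+1+L}.
\end{equation*}
Let $Z$ have the columns $e_{k+1}$, then $e_{k+1}+e_{k+1+l}$ for
$1\leq l\leq L$, and then $e_i+\sum_{l=1}^{c_i}e_{k+1+l}$ for $1\leq i\leq k$.
These form a basis, and all but the first are orthogonal to $\nu$. So
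$\nu\cdot\beta\geq0$ defines a facet of the set of rationalizable $\beta$. Any
finite list of linear inequalities characterizing rationalizability on this
domain must therefore contain one whose coefficients on
$q_1(a^1),\dots,q_1(a^k)$, after $q_2$ is eliminated by adding up, are a
positive multiple of $c_1,\dots,c_k$. With two alternatives, by contrast,
comparisons of two probabilities always suffice.

\bigskip
\begin{center}
\textbf{Appendix\medskip}

\textbf{1. Proof of Theorem 1}
\end{center}

\begin{proof}
\textbf{(II) implies (I).} If $b_j=b'_j$, monotonicity of preferences gives
$E_j(b\vee b')=E_j(b)\cap E_j(b')$. By inclusion and exclusion, the left side
of (\ref{A}) is $G\big(E_j(a)\setminus\bigcup_iE_j(b^i)\big)\geq0$.\smallskip

\textbf{(I) implies (II).} In Steps 1--3, $\Omega$ is finite. Being
join-closed, it has a greatest element $\top$.

\emph{Step 1: weights.} By recursion downward from $\top$, there are unique
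real numbers $x_j(b)$ such that
\begin{equation}
q_j(a)=\sum_{b\in\Omega:\ b\geq a,\ b_j=a_j}x_j(b)
\qquad\text{for all $j$ and all }a\in\Omega.  \label{mob}
\end{equation}
Substitute this in (\ref{A}). A budget $b\geq a$ with $b_j=a_j$ contributes
$x_j(b)\prod_i(1-1\{b\geq b^i\})$. So $x\geq0$ implies (A). Conversely, let
the $b^i$ list all $b\in\Omega$ with $b\geq a$, $b_j=a_j$ and $b\neq a$. The
left side of (\ref{A}) is then $x_j(a)$. If there is no such $b$, then
$x_j(a)=q_j(a)\geq0$. Hence (A) holds if and only if $x\geq0$.

\emph{Step 2: the weights form a unit flow.} Take as nodes the elements of
$\Omega$ and a sink $\bot$. For each $b\in\Omega$ and each $j$, draw an arc
$(b,j)$, of weight $x_j(b)$, from $b$ to
\begin{equation*}
\sigma_j(b)=\bigvee\{a\in\Omega: a\leq b,\ a_j<b_j\},
\end{equation*}
or to $\bot$ if this set is empty. Parallel arcs are allowed. When
$\sigma_j(b)\neq\bot$, it belongs to $\Omega$, satisfies $\sigma_j(b)\leq b$,
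and has $j$th coordinate strictly below $b_j$. So the network is acyclic.

For $a\in\Omega$ let $\mathcal U(a)=\{b\in\Omega:b\geq a\}$. No arc enters
$\mathcal U(a)$ from outside. If $b\in\mathcal U(a)$ and $b_j>a_j$, then
$\sigma_j(b)\geq a$ by definition. If $b\in\mathcal U(a)$ and $b_j=a_j$, then
$\sigma_j(b)\notin\mathcal U(a)$. Thus
\begin{equation}
\text{the arc $(b,j)$ leaves $\mathcal U(a)$}\iff b\geq a\text{ and }b_j=a_j.
\label{cut}
\end{equation}
Let $\Delta(b)$ be the total weight leaving the node $b$ minus the total
weight entering it. By (\ref{mob}) and (\ref{cut}),
\begin{equation*}
\sum_{b\in\mathcal U(a)}\Delta(b)=\sum_jq_j(a)=1
\qquad\text{for all }a\in\Omega.
\end{equation*}
So $\Delta(\top)=1$, and by downward induction $\Delta(b)=0$ for all other
$b\in\Omega$.

Start a random walk at $\top$, and leave each node reached along an arc chosen
with probability proportional to its weight. By downward induction, the walk
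visits $b$ with probability $\sum_jx_j(b)$, and uses the arc $(b,j)$ with
probability $x_j(b)$. It ends at $\bot$, so it leaves each $\mathcal U(a)$
exactly once. By (\ref{mob}) and (\ref{cut}), it does so along an arc with
label $j$ with probability $q_j(a)$.

\emph{Step 3: each path defines a preference.} Given a path
$(b^1,j_1),\dots,(b^T,j_T)$ from $\top$ to $\bot$, put
\begin{equation*}
u(k,s)=-\min\{t:j_t=k,\ b^t_k\leq s\},\qquad \min\emptyset=T+1.
\end{equation*}
This is non-decreasing in $s$, so ordering bundles lexicographically by
$(u(k,s),s,k)$ gives a preference. Suppose the path leaves $\mathcal U(a)$ at
step $t$. By (\ref{cut}), $b^{t}_{j_t}=a_{j_t}$, while
$b^{t'}_{j_{t'}}>a_{j_{t'}}$ for all $t'<t$. Therefore $u(j_t,a_{j_t})=-t$,
and $u(k,a_k)<-t$ for $k\neq j_t$. The preference thus chooses $j_t$ at $a$.
By Step 2, the preference attached to the random walk rationalizes $q$.

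\emph{Step 4: infinite domains.}\footnote{For passages from finite to infinite
random utility systems, see also Cohen 1980 and McFadden 2005.} Identify a
preference with its array of pairwise comparisons. The preferences form a
closed subset of a product of copies of $\{0,1\}$, and hence a compact
Hausdorff space, in which every $E_j(a)$ is both open and closed. The Radon
probability measures on this space form a weak$^*$ compact set. For each
$a\in\Omega$, those satisfying $G(E_j(a))=q_j(a)$ for all $j$ form a closed
subset. Any finitely many budgets generate a finite join-closed subset of
$\Omega$, so by Steps 1--3 these closed subsets have the finite intersection
property. A measure common to all of them rationalizes $q$.\smallskip

\textbf{(II$'$) implies (I$'$).} Ordering bundles lexicographically by
$(W_j(s,\eta),j)$ gives a random preference that rationalizes $q$. So (A)
holds. By (B$'$), for each $a$ the choice is almost surely constant on a
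neighborhood of $a$. Dominated convergence gives (B).\smallskip

\textbf{(I$'$) implies (II$'$).} Let $G$ rationalize $q$. Raising the $k$th
coordinate of a budget can only make consumers switch to $k$. So the choices
at $a$ and $a+he_k$ differ with probability $|q_k(a+he_k)-q_k(a)|$, and these
events shrink as $h$ tends to zero from either side. By (B), almost surely the
choice at $a$ is unchanged by all sufficiently small moves in a single
coordinate. For a fixed $a\in\Omega$, this holds simultaneously at all points
of the countable set $(a+\mathbb Q^{J+1})\cap\Omega$. Making small rational
moves one coordinate at a time, we find that almost every preference in
$E_j(a)$ also belongs to $E_j(a')$ for some $a'$ with $a'_j<a_j$ and
$a'_k>a_k$ for all $k\neq j$.

Enumerate as $z^1,z^2,\dots$ the bundles with a rational amount of numeraire,
and set
\begin{equation*}
w_j(s)=\sum_i2^{-i}\,1\{(j,s)\succ z^i\}.
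\end{equation*}
Each $w_j$ is strictly increasing, and $(j,s)\succ(k,t)$ implies
$w_j(s)\geq w_k(t)$. Let $\eta$ be the array of values of the $w_j$ at
rational points, and let $W_j(s,\eta)=w_j(s+)$. These functions are jointly
measurable and satisfy (A$'$). Almost surely on $E_j(a)$,
\begin{equation*}
W_j(a_j-,\eta)>w_j(a'_j)\geq w_k(a'_k)>W_k(a_k+,\eta)
\qquad\text{for all }k\neq j.
\end{equation*}
Since the sets $E_j(a)$ partition the preferences, this gives both (B$'$) and
(\ref{rum}).
\end{proof}

\begin{center}
\textbf{2. Proof of Theorem 2}
\end{center}

\begin{proof}
By Theorem 1, we must show that (A) is equivalent to (\ref{slutsky}). Given
(A) and an interior point $a$, apply (\ref{A}) to the budgets $a+he_k$,
$k\in S$. Dividing by $h^{|S|}$ and letting $h\downarrow0$ gives
$D_Sq_j(a)\geq0$.

For the converse, first let $\Omega$ be open. Fix $j,a,b^1,\dots,b^m$ as in
(A). By convexity, the segment from $a$ to $b^i$ lies in $\Omega$. By
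openness, we can replace it with a finite increasing sequence in $\Omega$ from
$a$ to $b^i$, each step of which changes a single coordinate other than $j$.

The left side of (\ref{A}) is obtained from the function
$(z^1,\dots,z^m)\mapsto q_j(z^1\vee\dots\vee z^m)$ by taking, in each argument
$z^i$, the value at $a$ minus the value at $b^i$. Telescope each of these
differences along the corresponding sequence. The result is a sum with one
term for each selection of steps $u^i\to v^i$, $i=1,\dots,m$. Put
$u=\bigvee_iu^i$. Then $u\vee v^i=u+h_ie_{k_i}$ for some $h_i\geq0$ and
$k_i\neq j$, and the term equals
\begin{equation}
\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}\,
q_j\Big(u\vee\bigvee_{i\in I}(u+h_ie_{k_i})\Big).  \label{term}
\end{equation}
All the budgets appearing here are joins of points of $\Omega$, and so belong
to $\Omega$.

If some $h_i=0$, then (\ref{term}) vanishes. If $k_i=k_l$ and $h_i\leq h_l$
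for some $i\neq l$, the summands with $l\in I$ cancel in pairs, and the index
$l$ can be deleted. We may therefore assume that the $h_i$ are positive and
the $k_i$ distinct. Let $S$ be the set of the $k_i$. Then (\ref{term}) is the
integral of $D_Sq_j$ over the box $u+\sum_i[0,h_i]e_{k_i}$. The vertices of
this box lie in $\Omega$, so by convexity the whole box does. Thus
(\ref{term}) is nonnegative, and (A) follows.

Now let $\Omega$ be as in the theorem. Its interior is convex, and is
join-closed because $(a\vee b)+h=(a+h)\vee(b+h)$ for every vector $h$. So (A)
holds in the interior. Fix an interior point $a^\circ$. For
$0<\varepsilon<1$, the map $a\mapsto(1-\varepsilon)a+\varepsilon a^\circ$
sends $\Omega$ into its interior, and preserves order, joins and equality of
coordinates. Apply (\ref{A}) to the images and let $\varepsilon\downarrow0$.
By continuity, (A) holds on $\Omega$.
\end{proof}

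\begin{center}
\textbf{3. Proof of Theorem 3}
\end{center}

\begin{proof}
\textbf{Part (i).} For $a\in\Omega$ define the face
\begin{equation*}
F_j(a)=\{z\in\Omega:z_j=a_j,\ z_k>a_k\text{ for all }k\neq j\}.
\end{equation*}
The integral of $f_j$ over a box with lowest corner $a$ in the hyperplane
$z_j=a_j$ is the alternating sum of $q_j$ over the vertices of the box. Send
the upper limits to their endpoints one at a time. By (C) and adding up, every
term except $q_j(a)$ tends to zero. Hence
\begin{equation}
\int_{F_j(a)}f_j=q_j(a).  \label{flux}
\end{equation}
By (C) again, $f_j$ integrates to one over each section
$\{z\in\Omega:z_j=s\}$, for $s$ in the $j$th interval.

The field $f$ is continuously differentiable, and
\begin{equation*}
\operatorname{div}f
=(-1)^J\frac{\partial^{J+1}}{\partial a_0\cdots\partial a_J}\sum_jq_j=0.
\end{equation*}
Let $\varphi_t$ be the local flow of $\dot z=f(z)$ in $\Omega$. Points outside
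the open set $O=\{f_0>0\}$ are rest points, so $O$ is a union of orbits. Along
each of these, every coordinate increases strictly. Such an orbit therefore
meets each section $H_j(s)=\{z\in O:z_j=s\}$ at most once, and transversally.

By Liouville's theorem, in the coordinates $(t,z)\mapsto\varphi_t(z)$ with
$z\in H_j(s)$, Lebesgue measure is $f_j(z)\,dt\,dz$. Assign to a set of orbits
that meet $H_j(s)$ the integral of $f_j$ over their crossing points. Changing
from one section to another only shifts the time coordinate along each orbit
and relabels the orbits, so two sections assign the same measure to any set of
orbits that meets both. Countably many sections suffice to meet every orbit in
$O$. We thus obtain a single $\sigma$-finite measure $\mu$ on these orbits,
and the volume of a Borel subset of $O$ is the $\mu$-integral of the time
spent in it. In particular, almost no orbit spends infinite time in a compact
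subset of $\Omega$.

Consider an orbit that meets the orthant $\{z>a\}$, where the inequality is
strict in all coordinates, and follow it backward. Either it stays for
infinite time in a compact box, or it crosses the boundary of the orthant at
exactly one point. The first possibility has measure zero. So does crossing at
a point where two coordinates equal those of $a$. Therefore, by (\ref{flux}),
the orbits that meet the orthant have measure
$\sum_j\int_{F_j(a)}f_j=\sum_jq_j(a)=1$. Letting $a$ fall to the lower
endpoints shows that $\mu$ is a probability measure.

Each section also has measure one. So almost every orbit meets $H_j(s)$ for
all $j$ and all rational $s$ in the $j$th interval, and by connectedness for
all $s$ in that interval. Draw such an orbit from $\mu$. Label it by the last
$J$ coordinates $\eta$ of its crossing point with a fixed section $H_0(s^*)$.
Then $\eta$ has the density $f_0(s^*,\cdot)$. Define $W_j(s,\eta)$ as the
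zeroth coordinate of its crossing point with $H_j(s)$. This is continuous and
strictly increasing in $s$, and $W_0(s,\eta)=s$.

Finally, $W_j(a_j,\eta)>W_k(a_k,\eta)$ means that the orbit passes $z_k=a_k$
before it reaches $z_j=a_j$. This holds for all $k\neq j$ exactly when the
orbit crosses $F_j(a)$, an event of probability $q_j(a)$ by (\ref{flux}). So
(\ref{rum}) holds.\smallskip

\textbf{Part (ii).} Given a compact $K\subset\Omega$, we construct choice
probabilities on $\R^{J+1}$ that agree with $q$ on $K$ and satisfy the
hypotheses of (i). For small $\kappa>0$ and large $R$, the set
\begin{equation*}
\Omega'=\{a\in(-R,R)^{J+1}:a+[-\kappa,\kappa]^{J+1}\subset\Omega\}
\end{equation*}
contains $K$. It is open, convex and join-closed, and its closure is a compact
subset of $\Omega$. Let $\ell_j(a)=e^{a_j}/\sum_ke^{a_k}$. This function
satisfies (C) on $\R^{J+1}$, and
$D_S\ell_j=|S|!\,\ell_j\prod_{k\in S}\ell_k>0$ for $j\notin S$.

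Each $q_j$ is positive on $\Omega$, since it is nonnegative and strictly
decreasing in the rival coordinates. By compactness and strictness, for small
$\lambda>0$ the function $g=(q-\lambda\ell)/(1-\lambda)$ defines choice
probabilities on $\Omega'$ that satisfy (\ref{slutsky}). By Theorems 2 and 1,
$g$ has a representation (II$'$) on $\Omega'$, with utilities defined on all
of $\R$. Add $\operatorname{sign}(s)\max\{|s|-R,0\}$ to each utility, and
break ties by the index of the alternative. The resulting choice probabilities
$\tilde g$ on $\R^{J+1}$ are measurable, equal $g$ on $\Omega'$, and satisfy
(A) and (C).

Let $g^\varepsilon$ be the convolution of $\tilde g$ with a smooth probability
density supported in a ball of radius $\varepsilon$ about the origin.
Translation and averaging preserve (A), and dominated convergence preserves
(C). So $g^\varepsilon$ is smooth and satisfies (\ref{slutsky}) and (C). As
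$\varepsilon\downarrow0$, it converges to $g$, together with its derivatives
up to order $J$, uniformly on compact subsets of $\Omega'$. Take a smooth
function $0\leq\chi\leq1$, compactly supported in $\Omega'$ and equal to one
on $K$, and put
\begin{equation*}
q^*=(1-\lambda)\big[g^\varepsilon+\chi\,(g-g^\varepsilon)\big]+\lambda\ell .
\end{equation*}
These choice probabilities are $J+1$ times continuously differentiable,
satisfy (C), and equal $q$ on $K$. The term $\chi(g-g^\varepsilon)$ and its
derivatives up to order $J$ tend uniformly to zero. They vanish off the
support of $\chi$, and on that support the quantities $D_S\ell_j$ with
$j\notin S$ are bounded away from zero. For small $\varepsilon$, therefore,
$q^*$ satisfies (\ref{slutsky}) strictly everywhere, and part (i) applies.
\end{proof}

\begin{center}
\textbf{4. Proof of Theorem 4}
\end{center}

\begin{proof}
It suffices to treat $J=2$, since further alternatives can be given a constant
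coordinate and probability zero. The idea is to use alternative $0$ as a
yardstick. The data will fix the distribution of the value of alternative $1$
and that of alternative $2$, and the unknown $\xi$ will be hidden in their
joint distribution.

\emph{Construction.} Add to $Z$ a row of zeros with index $r=0$, and put
$\beta_0=0$ and $M=3(m+1)$. For $u\in\{1,\dots,3d\}$ and
$r\in\{0,\dots,m\}$, define
\begin{equation*}
\psi(u,r)=Mu+3r+1,\qquad
\phi(u,r)=
\begin{cases}
\psi(u,r)+1 & \text{if $u=3i$ for some $i$ with $Z_{ri}=1$,}\\
\psi(u,r)-1 & \text{otherwise.}
\end{cases}
\end{equation*}
Both are integers in $[Mu,M(u+1))$, and both increase strictly in $r$. We
never have $\phi(u,r)=\psi(v,r)$. Moreover, $\phi(u,r)>\psi(v,r)$ if and only
if either $u>v$, or $u=v=3i$ with $Z_{ri}=1$. So for any random pair $(U,V)$
in $\{1,\dots,3d\}^2$,
\begin{equation}
\Pr[\phi(U,r)>\psi(V,r)]=\Pr[U>V]+\sum_{i=1}^dZ_{ri}\Pr[U=V=3i].
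\label{key}
\end{equation}

Let $H=\{\frac12,\frac32,\dots,M(3d+1)-\frac12\}$. For each $s\in H$ and
$r\in\{0,\dots,m\}$, include the following budgets and probabilities:
\begin{equation*}
\begin{array}{lll}
(s,r,-1): & q_1=\#\{u:\phi(u,r)>s\}/(3d),\quad & q_0=1-q_1;\\[3pt]
(s,-1,r): & q_2=\#\{v:\psi(v,r)>s\}/(3d), & q_0=1-q_2;\\[3pt]
a^r=(0,r,r):\quad & q_1=1/3+\beta_r/(3d), & q_2=1-q_1.
\end{array}
\end{equation*}
There are $O(m^2d)$ budgets.\footnote{Adding a constant to each coordinate
does not affect rationalizability. So all prices $p_1,\dots,p_J$ and all
residual incomes can be made positive.}

\emph{Rationalizability implies $\beta=Z\xi$.} Given a rationalizing
population, let
\begin{equation*}
R_j(r)=\#\{s\in H:(j,r)\succ(0,s)\},\qquad j=1,2.
\end{equation*}
For $s\in H$, we have $(j,r)\succ(0,s)$ if and only if $R_j(r)>s$. Alternative
$2$ is almost surely not chosen at $(s,r,-1)$, so
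$\Pr[R_1(r)>s]=q_1(s,r,-1)$. It follows that $R_1(r)=\phi(U_r,r)$ almost
surely, where $U_r$ is the integer part of $R_1(r)/M$ and is uniform on
$\{1,\dots,3d\}$. Monotonicity of preferences gives $U_0\leq\dots\leq U_m$.
Since these variables have the same distribution, they are almost surely equal
to a single variable $U$. In the same way, $R_2(r)=\psi(V,r)$ for all $r$,
with a single uniform $V$.

As $R_1(r)\neq R_2(r)$, some bundle $(0,s)$ is ranked between $(1,r)$ and
$(2,r)$. So $(1,r)\succ(2,r)$ if and only if $\phi(U,r)>\psi(V,r)$. Since
$q_0(a^r)=0$, the probability (\ref{key}) equals $q_1(a^r)$. The case $r=0$
gives $\Pr[U>V]=1/3$. The other cases then give $\beta=Z\xi$, where
$\xi_i=3d\Pr[U=V=3i]\in[0,1]$.

\emph{$\beta=Z\xi$ implies rationalizability.} Draw $i$ uniformly from
$\{1,\dots,d\}$, and then draw $U$ uniformly from $\{3i-2,3i-1,3i\}$.
Independently of $U$ given $i$, choose the transposition of $3i-2$ and $3i-1$
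with probability $\xi_i$, and the transposition of $3i-1$ and $3i$ otherwise.
Let $V$ be the image of $U$ under the chosen transposition. Then $U$ and $V$
are uniform, $\Pr[U>V]=1/3$, and $\Pr[U=V=3i]=\xi_i/(3d)$ for each $i$. Set
\begin{equation*}
W_0(s)=s,\qquad W_1(r)=\phi(U,r),\qquad W_2(r)=\psi(V,r),\qquad
W_1(-1)=W_2(-1)=-1,
\end{equation*}
and extend $W_1$ and $W_2$ to strictly increasing functions on $\R$. These
utilities have a unique maximizer at every listed budget. They generate the
prescribed probabilities at the first two kinds of budget by construction, and
at each $a^r$ by (\ref{key}).
\end{proof}

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item Bhattacharya, D. (2018): Empirical welfare analysis for discrete choice:
some general results. Quantitative Economics 9(2), 571--615.

\item Bhattacharya, D. (2021): The empirical content of binary choice models.
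Econometrica 89(1), 457--474. Preprint arXiv:1902.11012.

\item Bhattacharya, D. (2025): Integrability and identification in multinomial
choice models. Journal of Economic Theory 223, 105938. Preprint
arXiv:1902.11017.

\item Block, H.D. and Marschak, J. (1960): Random orderings and stochastic
theories of responses. In Contributions to Probability and Statistics,
Stanford University Press, 97--132.

\item Chang, H., Saito, K. and Zhu, M. (2026): Alternative computational
formulations for testing discrete-choice random utility models: half-space and
network-flow formulations. arXiv:2611.19177.

\item Choquet, G. (1954): Theory of capacities. Annales de l'Institut Fourier
5, 131--295.

\item Cohen, M.A. (1980): Random utility systems: the infinite case. Journal
of Mathematical Psychology 22, 1--23.

\item Daly, A. and Zachary, S. (1978): Improved multiple choice models. In
Determinants of Travel Choice, Saxon House.

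\item De Loera, J.A. and Onn, S. (2006): All linear and integer programs are
slim 3-way transportation programs. SIAM Journal on Optimization 17(3),
806--821.

\item Falmagne, J.-C. (1978): A representation theorem for finite random scale
systems. Journal of Mathematical Psychology 18, 52--72.

\item Fiorini, S. (2004): A short proof of a theorem of Falmagne. Journal of
Mathematical Psychology 48, 80--82.

\item Kashaev, N. and Aguiar, V.H. (2022): Nonparametric analysis of dynamic
random utility models. Working paper.

\item Kitamura, Y. and Stoye, J. (2018): Nonparametric analysis of random
utility models. Econometrica 86(6), 1883--1909.

\item Koning, R.H. and Ridder, G. (2003): Discrete choice and stochastic
utility maximization. Econometrics Journal 6, 1--27.

\item Kono, H., Saito, K. and Sandroni, A. (2023): Random utility with
unobservable alternatives. arXiv:2302.03913.

\item McFadden, D. (1981): Econometric models of probabilistic choice. In
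Structural Analysis of Discrete Data with Econometric Applications, MIT Press,
198--272.

\item McFadden, D. (2005): Revealed stochastic preference: a synthesis.
Economic Theory 26(2), 245--264.

\item McFadden, D. and Richter, M.K. (1990): Stochastic rationality and
revealed stochastic preference. In Preferences, Uncertainty, and Optimality,
Westview Press, 161--186.

\item Turansick, C. (2025): An alternative approach for nonparametric analysis
of random utility models. arXiv:2303.14249.
\end{enumerate}

\end{document}
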